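\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Ort}{O}
\newcommand{\SSP}{\mathrm{SS}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Symmetry Breaking with Boundedly Many Orbit Representatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Symmetry breaking constraints are effective if they keep few points of every orbit. Verschae, Villagra and von Niederh\"ausern showed that a fundamental domain can keep exactly one point of every orbit only for reflection groups, and asked which groups allow a bounded number.

We answer this question for all finite groups that preserve a lattice, in particular for permutation groups. If any closed set, convex or not, keeps between $1$ and $L$ points of every orbit, then the group agrees with a reflection group up to an index that depends only on $L$, and not on the dimension. Conversely, every such group has a generalized Dirichlet domain with boundedly many representatives. For permutation groups the Schreier-Sims inequalities already achieve this. For arbitrary finite orthogonal groups we classify the groups with such fundamental domains up to bounded index: the only new ingredient is an abelian factor acting in bounded dimension.

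We also settle two further questions of the same authors. There are fundamental domains that are not generalized Dirichlet domains, and their theorem on facet normals fails without subgroup consistency.
\end{abstract}

\section{Introduction}

Suppose that a finite group $G$ of linear isometries permutes the feasible solutions of an optimization problem and preserves their values. Then it suffices to search a set $F$ that meets every $G$-orbit, and static symmetry breaking methods describe such a set by extra constraints. Ideally $F$ keeps one point of each orbit. However, the constraints accepted by solvers define closed sets, and closedness usually forces some orbit to be represented several times. Verschae, Villagra and von Niederh\"ausern~\cite{VVN} measure this by the \emph{worst-case effectiveness}, which on $\R^n$ is
\[
\Lambda_G(F):=\max_{x\in\R^n}|F\cap Gx|.
\]

They prove that $G$ has a fundamental domain with $\Lambda_G(F)=1$ if and only if $G$ is a reflection group, and they propose to characterize the groups that allow $\Lambda_G(F)=O(1)$. They also introduce generalized Dirichlet domains (GDDs), which include the earlier constructions known to them, and ask whether every fundamental domain is a GDD (their question Q1). Both questions concern the limits of the method: can an undiscovered family of inequalities do essentially better than the known ones?

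Already the value $2$ behaves quite differently from the value $1$. It is attained by the alternating group acting on $\R^n$, by the group $\{\pm\id\}$, and by every nontrivial finite rotation group of the plane. For $n\ge2$ none of these groups contains a reflection. If a reflection group explains their good behavior, then it has to be constructed outside $G$, with bounds that do not deteriorate as $n$ grows.

\paragraph{Related Work.} Margot~\cite{margot} surveys symmetry handling in integer programming. Friedman~\cite{friedman} applied Dirichlet domains to integer programs. Liberti and Ostrowski~\cite{LO} and Salvagnin~\cite{salvagnin} introduced the Schreier-Sims inequalities, which define a GDD~\cite{VVN}. Polynomial constraints are studied in~\cite{EM}. Much of the literature selects representatives of binary orbits only~\cite{ABR,HP,KP}. That setting, which includes question Q2 of~\cite{VVN}, is not the subject of this article.

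The closest earlier result is the characterization of $\Lambda_G(F)=1$ in~\cite{VVN}. Mixon and Qaddura~\cite{MQ} give a related characterization of reflection groups through Voronoi cells. In machine learning, Dym, Lawrence and Siegel~\cite{DLS} prove that continuous canonicalization is impossible for point clouds, and they bound from below the size of continuous weighted frames for permutations of point clouds. Our cohomological lemma is a variant of the cup-length bound for the Schwarz genus~\cite{schwarz}. Its first application is close in spirit to the work of Knudsen and Weinberger~\cite{KW} on the analog category of finite groups.

\paragraph{Our Contribution.} Our main result (Theorem~\ref{thm:main}) is a structure theorem that is uniform in the dimension. Suppose that a closed set meets every orbit in at least one and at most $L$ points, and that either the set is convex or $G$ preserves a lattice. Then, up to an index bounded in terms of $L$, the group $G$ is a product $W\times A$. Here $W$ is a reflection group, and $A$ is abelian and acts on a subspace of bounded dimension. If $G$ preserves a lattice, then $A$ is trivial.

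For groups that preserve a lattice the converse holds with a GDD, so the characterization is complete (Theorem~\ref{thm:lattice}). The lower bound applies to every closed set. Therefore nonlinear constraints, disjunctions and auxiliary binary variables, in any number, cannot achieve bounded effectiveness unless a GDD does. For permutation groups they cannot achieve it unless the Schreier-Sims inequalities do. For the remaining orthogonal groups our characterization holds up to bounded index (Theorem~\ref{thm:general}). Finally, we answer Q1 negatively with a permutation group of degree $8$ (Theorem~\ref{thm:Q1}).

The proof follows the subspaces moved by elements of $G$. Topology shows that a large group with few representatives contains elements that move few dimensions, and that sums of their moved spaces must often be extendable by a single dimension (Section~\ref{sec:top}). Many such extensions produce many reflections whose pairwise products lie in $G$, and these generate $W$ (Section~\ref{sec:refl}). The classification of finite simple groups is not used.

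\section{Notation and Preliminaries}

Throughout, $G$ is a finite subgroup of $\Ort_n(\R)$. We write $Gx$ for an orbit, $G_x$ for a stabilizer, and $G_{(S)}$ for the pointwise stabilizer of a set $S$. The pointwise stabilizer of a subspace equals the stabilizer of a generic point of it. We call such subgroups \emph{parabolic}.

The \emph{moved space} of $g$ is $M(g):=\fix(g)^\perp=\operatorname{Im}(g-\id)$, and the \emph{rank} of $g$ is $\rk(g):=\dim M(g)$. Note that $M(gh)\subseteq M(g)+M(h)$. For a group $H$ put $M(H):=\sum_{h\in H}M(h)$. A \emph{flat} of $G$ is a sum of moved spaces of elements of $G$. For a flat $U$, the parabolic subgroup
\[
G[U]:=G_{(U^\perp)}=\{g\in G: M(g)\subseteq U\}
\]
satisfies $M(G[U])=U$.

A \emph{reflection} is an element of $\Ort_n(\R)$ of rank one, and its \emph{roots} are the nonzero vectors in its moved space. A \emph{reflection group} is a finite, possibly trivial, group generated by reflections. We use their standard theory and classification~\cite{humphreys}. A \emph{Young subgroup} of $S_n$ is a subgroup generated by transpositions. We call $G$ a \emph{lattice group} if it preserves a lattice of full rank. Two groups are \emph{$m$-commensurate} if their intersection has index at most $m$ in each.

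\begin{definition}
A \emph{symmetry breaking set} for $G$ is a closed set $F\subseteq\R^n$ that meets every orbit. It is a \emph{fundamental domain} if, in addition, it is convex and the sets $gF$, $g\in G$, have pairwise disjoint interiors.
\end{definition}

For $\alpha\in\R^n$ let $F_\alpha:=\{x:\alpha^tx\ge\alpha^tgx\ \forall g\in G\}$. The GDD of the trivial group is $\R^n$. A GDD of a nontrivial group $G$ is the intersection of $F_\alpha$, for some $\alpha$ not fixed by $G$, with a GDD of $G_\alpha$. For $G\le S_n$, the Schreier-Sims polyhedron $\SSP_G$ is given by the inequalities $x_i\ge x_j$, where $j$ ranges over the orbit of $i$ under the pointwise stabilizer of $1,\dots,i-1$. Every GDD is a fundamental domain, and $\SSP_G$ is a GDD~\cite[Sect.~4]{VVN}.

Call $g$ \emph{close} if $\|g-\id\|<1/2$ in the operator norm. We need four classical results.
\begin{itemize}
\item \emph{Minkowski}~\cite[Ch.~9]{serre}. The order of a finite subgroup of $\mathrm{GL}_d(\Z)$ is bounded in terms of $d$. Flats of a lattice group are spanned by lattice vectors, so the stabilizer of a flat $U$ acts on $U$ through a group of order bounded in terms of $\dim U$.
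\item \emph{Jordan}~\cite[Ch.~9]{serre}. A finite subgroup of $\Ort_d(\R)$ has an abelian subgroup of index bounded in terms of $d$. A finite abelian subgroup of $\Ort_d(\R)$ is generated by $d$ elements.
\item \emph{Frobenius}~\cite[Sect.~5.4]{ratcliffe}. Any two close elements of a finite orthogonal group commute.
\item \emph{Lebesgue}~\cite[Ch.~IV]{HW}. If finitely many closed sets cover $[0,1]^r$ and none of them meets two opposite facets, then some point lies in $r+1$ of them.
\end{itemize}

To pass to subgroups we use a local version of symmetry breaking sets.

\begin{definition}
An \emph{$L$-cover} for $G$ is a list of compact sets $F_1,\dots,F_l$ such that $\sum_j|F_j\cap Gx|$ is at most $L$ for all $x$, and at least $1$ for all $x$ near the origin. It is \emph{convex} if every $F_j$ is convex. The group $G$ is \emph{$L$-admissible} if it has a convex $L$-cover, or if it is a lattice group and has an $L$-cover.
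\end{definition}

If $F$ is a symmetry breaking set with $\Lambda_G(F)\le L$, then its intersection with the closed unit ball is an $L$-cover. We always discard the sets $F_j$ that miss the origin, so $l\le L$. The \emph{tiles} of a cover are the sets $gF_j$, regarded as indexed by the pairs $(g,j)$. Thus $G$ permutes the tiles freely, and a tile contains at most $L$ points of any orbit. Since $x\in gF_j$ means $g^{-1}x\in F_j$,
\begin{equation}\label{eq:count}
\text{the tiles containing $x$ form at most $L$ orbits under $G_x$.}
\end{equation}

\begin{lemma}\label{lem:inherit}
Suppose that $G$ has an $L$-cover. Then every parabolic subgroup has an $L$-cover, and so does the restriction of $G$ to any invariant subspace. Every subgroup of index $m$ has an $mL$-cover. If the given cover is convex, so are the new ones.
\end{lemma}
\begin{proof}
For $G_x$, scale $x$ so that it is near the origin, and let $g$ range over representatives of the cosets $gG_x$. For short $v$, the orbit $G(x+v)$ is the disjoint union of the sets $g(x+G_xv)$. Hence the sets $g^{-1}F_j-x$, intersected with a small closed ball, form an $L$-cover for $G_x$. For an invariant subspace $E$ take the sets $F_j\cap E$. For a subgroup $H$ take the sets $gF_j$, where $g$ ranges over representatives of the cosets $Hg$.\qed
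\end{proof}

From now on, \emph{bounded} means bounded by a function of $L$ and of any parameters that are named explicitly. Bounds never depend on $n$ or $G$.

\section{Topological Obstructions to Few Representatives}\label{sec:top}

We begin with a cohomological consequence of \eqref{eq:count}. Suppose that a finite group $H$ acts freely on a connected manifold $Z$. Call a connected open set $O\subseteq Z/H$ \emph{thin} if the monodromy group over $O$, that is, the image of $\pi_1(O)$ in $H$, has order at most $L$.

\begin{lemma}\label{lem:cup}
Let $G$ have an $L$-cover and let $H\le G$. Let $f:Z\to\R^n$ be a continuous $H$-equivariant map such that every $f(z)$ lies in a tile and has trivial stabilizer in $G$. If the cohomology classes $\omega_1,\dots,\omega_L$ of $Z/H$ vanish on all thin sets, then $\omega_1\cdots\omega_L=0$.
\end{lemma}
\begin{proof}
For a set $I$ of tiles with $1\le|I|\le L$, let $O_I$ be the open set of those $z$ for which $f(z)$ is strictly closer to every tile in $I$ than to any tile outside $I$. By \eqref{eq:count} these sets cover $Z$. Distinct sets $I$ of equal size give disjoint sets $O_I$, and $hO_I=O_{hI}$. The stabilizer of $I$ in $H$ acts freely on $I$, so it has order at most $L$. Hence the image $O_i$ of $\bigcup_{|I|=i}O_I$ in $Z/H$ has thin components, and $\omega_i$ vanishes on $O_i$. As the open sets $O_1,\dots,O_L$ cover $Z/H$, the product vanishes.\qed
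\end{proof}

Put $c:=2L^3$, and call an element \emph{small} if its rank is at most $c$.

\begin{lemma}\label{lem:small}
There is a number $q=q(L)\ge2$ such that every group of order greater than $q$ that has an $L$-cover contains a nontrivial small element.
\end{lemma}
\begin{proof}
If $G$ is large enough, it has a subgroup $H$ that is either cyclic of order not dividing $(L!)^L$, or elementary abelian with $L<|H|\le L^2$. Indeed, if there is no subgroup of the first kind, then the exponent of $G$ is bounded and all primes dividing $|G|$ are at most $L$. So some Sylow subgroup is large. Its maximal abelian normal subgroups are self-centralizing, hence large, and they contain a subgroup of the second kind.

We choose a class $\omega$ in the cohomology of $H$ that vanishes on all subgroups of order at most $L$ and satisfies $\omega^L\ne0$. In the cyclic case take $L!\,u$, where $u$ generates $H^2(H;\Z)$. If $H$ is an elementary abelian $p$-group, take the product of the Bocksteins of all nonzero homomorphisms $H\to\F_p$. This class vanishes on proper subgroups, and it is a nonzero element of a polynomial subring of $H^*(H;\F_p)$. In both cases $\omega^L$ has degree at most $c$.

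Suppose that $G$ has no nontrivial small element. Let $Z$ be the set of points with trivial stabilizer in a small open ball around the origin. It is the complement of finitely many subspaces of codimension greater than $c$, so it is $(c-1)$-connected. Therefore the cohomology of $H$ injects into that of $Z/H$ in degrees up to $c$. The image of $\omega$ vanishes on thin sets and has nonzero $L$-th power, contradicting Lemma~\ref{lem:cup}.\qed
\end{proof}

A chain of flats $U_0\subsetneq\dots\subsetneq U_r$ is \emph{steep} if, for each $i\ge1$, no flat of dimension $\dim U_{i-1}+1$ lies between $U_{i-1}$ and $U_i$. For such a chain put $X_i:=U_i\cap U_{i-1}^\perp$. Let $X_i^\circ$ be the set of vectors in $X_i$ that are fixed by no element of $G[U_i]\setminus G[U_{i-1}]$.

\begin{lemma}\label{lem:nested}
For a steep chain, $X_i^\circ$ is open and dense in $X_i$, and path-connected. Let $Z_i\subseteq X_i^\circ$ be compact and let $x_0\in U_r^\perp$ be generic. If $\epsilon_r,\dots,\epsilon_1>0$ are chosen in this order, each sufficiently small, then every point
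\begin{equation}\label{eq:nested}
x_0+\epsilon_rz_r+\dots+\epsilon_1z_1,\qquad z_i\in Z_i,
\end{equation}
has stabilizer $G[U_0]$.
\end{lemma}
\begin{proof}
For $g\in G[U_i]\setminus G[U_{i-1}]$, the codimension of $\fix(g)\cap X_i$ in $X_i$ is $\dim(U_{i-1}+M(g))-\dim U_{i-1}\ge2$. This proves the first claim. The stabilizer of $x_0$ is $G[U_r]$. Suppose that all partial sums $y=x_0+\sum_{j>i}\epsilon_jz_j$ have stabilizer $G[U_i]$. They form a compact set, so for small $\epsilon_i$ the stabilizer of $y+\epsilon_iz_i$ lies in $G[U_i]$. It is then the stabilizer of $z_i$ in $G[U_i]$, which is $G[U_{i-1}]$.\qed
\end{proof}

We always take $x_0$ short, so that the points \eqref{eq:nested} are covered by tiles. The next two lemmas forbid long steep chains. The first will be used for lattice groups and the second for convex covers.

\begin{lemma}\label{lem:torus}
Let $G$ have an $L$-cover. Let $g_1,\dots,g_r\in G$ have mutually orthogonal moved spaces, and suppose that the flats $U_i=M(g_1)+\dots+M(g_i)$, $0\le i\le r$, form a steep chain. Then for each prime $p$, fewer than $L^2$ of the $g_i$ have order $p$.
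\end{lemma}
\begin{proof}
Suppose that $g_i$ has order $p$ for all $i$ in a set $J$ of size $L^2$. These elements generate a group $H\cong(\Z/p)^J$. We have $X_i=M(g_i)$, and $g_i$ preserves $X_i^\circ$. For $i\in J$, a path in $X_i^\circ$ from a point $v$ to $g_iv$ extends to an equivariant map $S^1\to X_i^\circ$, where $g_i$ rotates $S^1$ by $2\pi/p$. For $i\notin J$ keep $z_i$ constant. Then \eqref{eq:nested} defines an $H$-equivariant map on $Z=(S^1)^J$ whose values have trivial stabilizer.

The quotient $Z/H$ is a torus. Its cohomology over $\F_p$ is the exterior algebra on the coordinate homomorphisms $t_i:H\to\F_p$. Split $J$ into $L$ blocks of size $L$, and let $\omega_j$ be the product of the $t_i$ in the $j$-th block. The monodromy group of a thin set $O$ has dimension less than $L$ over $\F_p$. Hence some nonzero linear combination $t$ of the $t_i$ in the $j$-th block vanishes on $O$. In the exterior algebra $\omega_j$ is a multiple of $t$, so it also vanishes on $O$. But $\omega_1\cdots\omega_L$ is the top class, contradicting Lemma~\ref{lem:cup}.\qed
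\end{proof}

A tile $T$ is \emph{wide} on a subspace $Y$ if $T\cap Y$ has nonempty interior in $Y$.

\begin{lemma}\label{lem:cube}
Let $G$ have an $L$-cover and let $U_0\subsetneq\dots\subsetneq U_r$ be steep. Suppose that for every tile $T$ that is wide on $U_0^\perp$, and every $i\ge1$, there is a nonzero $\gamma_{T,i}\in X_i$ with $\gamma_{T,i}^tx\ge0$ on $T\cap U_{i-1}^\perp$. Then $r<L$.
\end{lemma}
\begin{proof}
Choose $v_i\in X_i^\circ$ not orthogonal to any $\gamma_{T,i}$, and a path $z_i:[0,1]\to X_i^\circ$ from $v_i$ to $-v_i$. Then \eqref{eq:nested} defines a map $f:[0,1]^r\to U_0^\perp$. The wide tiles cover a neighborhood of the origin in $U_0^\perp$, because the others are closed and nowhere dense there. Tiles in one $G[U_0]$-orbit have the same intersection with $U_0^\perp$, so we keep one wide tile from each such orbit. By \eqref{eq:count}, their preimages form a closed cover of the cube in which each point lies in at most $L$ sets.

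Fix $T$ and $i$. On one of the two facets where the $i$-th coordinate is constant we have $\gamma_{T,i}^tz_i<0$. There the partial sum $y=x_0+\sum_{j\ge i}\epsilon_jz_j$ lies in $U_{i-1}^\perp$ and satisfies $\gamma_{T,i}^ty<0$, so $y\notin T$. By compactness, $f$ maps this facet outside $T$ if the remaining $\epsilon_j$ are small enough. Lebesgue's theorem now gives $r+1\le L$.\qed
\end{proof}

\section{Constructing the Reflection Group}\label{sec:refl}

For reflections $s,t\in\Ort_n(\R)$, not necessarily in $G$, write $s\sim t$ if $st\in G$. This is an equivalence relation, and we call its classes the \emph{classes of $G$}. For example, all transpositions form one class of the alternating group of degree at least $5$. Products of an even number of elements of a class lie in $G$. Hence a class generates a finite reflection group, and it consists of all reflections of that group.

Put $k:=1034$. A class is \emph{large} if its roots span a space of dimension at least $k$. The Coxeter graph of a reflection group is a forest, so a large class contains $517$ reflections with mutually orthogonal roots.

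\subsection{Groups without Large Classes}

For a flat $U$, let $U^+$ be the sum of $U$ and all flats of dimension $\dim U+1$ that contain $U$.

\begin{lemma}\label{lem:plus}
If $G$ has no large class, then $\dim U^+$ is bounded in terms of $d:=\dim U$ alone.
\end{lemma}
\begin{proof}
Suppose that $\dim U^+=d+N$, with $N$ large in terms of $d$. Choose $g_1,\dots,g_N\in G$ and linearly independent unit vectors $e_i\in U^\perp$ with $U+M(g_i)=U\oplus\R e_i$. The vector $\beta_i:=g_ie_i-e_i$ is nonzero and has negative inner product with $e_i$. So the $\beta_i$ are linearly independent modulo $U$. Let $s_i$ be the reflection with root $\beta_i$. It exchanges $e_i$ and $g_ie_i$, and therefore
\[
g_i=s_iu_i\qquad\text{with } M(u_i)\subseteq U.
\]
We discard indices in three steps, until $k$ indices remain and $s_is_j\in G$ for all of them.

\smallskip\noindent\textbf{Step 1.} By Frobenius' theorem, the close elements of $\langle g_1,\dots,g_N\rangle$ generate an abelian group. The moved space of a close element is a sum of real isotypic components of this group. These components have dimension at least $2$, since a close element has no eigenvalue $-1$. So at most $(d+N)/2$ components occur. For each one that is not contained in $U$, discard an index $i$ such that it is not contained in $U+\sum_{j\ne i}\R e_j$. At least $(N-d)/2$ indices remain.

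Let $\Gamma$ be generated by the remaining $g_i$, and let $E$ be the sum of the moved spaces of its close elements. Then $E\subseteq U$, and $E$ is $\Gamma$-invariant. In particular $\beta_i\in E^\perp$, so $s_i$ is the identity on $E$.

\smallskip\noindent\textbf{Step 2.} For $i\ne j$ put $h:=g_ig_j^{-1}=s_ivs_j$, where $v=v_{ij}:=u_iu_j^{-1}$. We have $\rk(h)\le d+2$. By compactness of $\Ort_{d+2}(\R)$, some power of $h$ with positive exponent bounded in terms of $d$ is close. Hence there is $w=w(d)\ge2$ such that $h^w$ is the identity on $E^\perp$. Put $\eta:=\min\{1/2,2\sin(\pi/w)\}$. Then $\|hy-y\|\ge\eta\|y\|$ for $y\in M(h)\cap E^\perp$. By compactness of $\Ort_d(\R)$, we can keep a fraction of the indices, bounded below in terms of $d$, such that $\|v_{ij}-\id\|<\eta$ for all remaining $i,j$.

We claim that $v$ is the identity on $E^\perp$. Let $Y:=E^\perp\cap\beta_i^\perp\cap\beta_j^\perp$. For nonzero $y\in Y$ we have $\|hy-y\|=\|vy-y\|<\eta\|y\|$. So $M(h)\cap E^\perp$ meets $Y$ trivially, and it has dimension at most $2$. Next, let $y\in\fix(h)\cap E^\perp$. Then $s_iy-s_jy=(v-\id)s_jy\in U$. As $\beta_i,\beta_j$ are independent modulo $U$, this forces $y\in Y$, and then $vy=y$. By comparing dimensions, $\fix(h)\cap E^\perp=Y$, and so $v$ fixes $Y$. The moved space of $v$ on $E^\perp$ thus lies in $\spn(\beta_i,\beta_j)\cap U=0$, proving the claim.

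It follows that $v$ agrees with $h$ on $E$, that $h=v\,s_is_j$, and that $v^w=h^w\in G$.

\smallskip\noindent\textbf{Step 3.} The $v_{ij}$ act on $E$ as elements of $\Gamma$ and trivially on $E^\perp$, so they generate a finite group $B$. They are close, so $B$ is abelian, and it is generated by $d$ elements. The quotient $B/(B\cap G)$ has exponent dividing $w$, and hence order at most $w^d$. Fix a remaining index $a$, and keep $k$ indices $i$ for which the elements $v_{ia}$ lie in one coset of $B\cap G$. For these, $v_{ij}=v_{ia}v_{ja}^{-1}\in G$, so $s_is_j\in G$. We have found a large class.\qed
\end{proof}

\begin{proposition}\label{prop:span}
If $G$ is $L$-admissible and has no large class, then the moved spaces of its small elements span a space of bounded dimension.
\end{proposition}
\begin{proof}
\textbf{Case 1: $G$ has a convex $L$-cover.} For a flat $U$, let $\delta(U)$ be the maximum of $\dim(U+M(g))-\dim U$ over all small $g$. Then $\delta(0)\le c$, and $\delta$ does not increase when $U$ grows. We need a flat of bounded dimension with $\delta=0$. So it suffices to show the following: if $U_0$ is a flat of dimension $d$ with $\delta(U_0)=j\ge1$, then some flat of dimension bounded in terms of $d$ and $L$ has $\delta<j$.

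Put $\rho:=(L+1)d$ and $b:=2L(\rho+c)$. For $i=1,\dots,L$ we try to construct a flat $U_i$ from $U_{i-1}$. Starting with $U_{i-1}^+$, add the moved spaces of small elements $g_1,\dots,g_b$ one at a time, so that each raises the dimension by $j$. If this is ever impossible, then the current flat has $\delta<j$, and its dimension is bounded by Lemma~\ref{lem:plus}, so we are done. Otherwise put
\[
H_i:=\langle g_1,\dots,g_b\rangle,\qquad B_i:=U_0+M(H_i),\qquad U_i:=U_{i-1}+B_i.
\]
We have $\dim B_i\le d+bj$, and adding $B_i$ to $U_{i-1}^+$ raises the dimension by $bj$. Hence $B_i\cap U_{i-1}^+=U_0$, and so $U_i\cap U_{i-1}^+=U_{i-1}$. If all $L$ rounds succeed, then $U_0\subsetneq\dots\subsetneq U_L$ is steep. We show that this contradicts Lemma~\ref{lem:cube}.

The average trace of $H_i$ on $M(H_i)$ is zero, and $\dim M(H_i)\ge b$. So some element of $H_i$ has rank at least $b/2$. Write it as a word in $g_1,\dots,g_b$. The ranks of consecutive prefixes differ by at most $c$. Hence there are prefixes $h_0=\id,h_1,\dots,h_L$ whose ranks differ pairwise by more than $\rho$. Then $\rk(h_a^{-1}h_{a'})>\rho$ for $a\ne a'$. Let $Y:=U_0^\perp$. The space $\bigcap_ah_a^{-1}Y$ has codimension at most $\rho$, so it contains a vector $v$ for which $h_0v,\dots,h_Lv$ are distinct. All of them lie in $Y$.

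Let $T$ be wide on $Y$, and suppose that a point $y\in B_i^\perp$ is interior to $T\cap Y$ in $Y$. For small $\epsilon>0$, the points $h_a(y+\epsilon v)=y+\epsilon h_av$ are $L+1$ points of one orbit in $T$, which is impossible. By convex separation in $Y$, there is a nonzero $\gamma\in Y\cap B_i$ with $\gamma^tx\ge0$ on $T\cap Y$. As $B_i\cap U_{i-1}=U_0$, we have $\gamma\notin U_{i-1}$. The projection of $\gamma$ to $X_i$ is the vector $\gamma_{T,i}$ required in Lemma~\ref{lem:cube}.

\medskip\noindent\textbf{Case 2: $G$ is a lattice group.} We first prove the following.

\smallskip\noindent\textit{Claim.} Let $U$ be a flat of dimension $d$. If the moved spaces of the small elements span a space whose dimension is large in terms of $d$ and $L$, then some small element $g$ of prime order has $M(g)\perp U$.

\smallskip
Let $\Gamma$ be generated by $G[U]$ and $N$ small elements, each of which enlarges the moved space of the group generated so far. Then $|\Gamma|\ge2^N$ and $e:=\dim M(\Gamma)\le d+cN$. Regard the elements of $\Gamma$ as orthogonal $e\times e$ matrices, and let $\Omega$ be the set of those of rank at most $d$. For distinct $g,h\in\Omega$, the number $e-\tr(g^th)$ is an integer between $1$ and $4d$. As in the bound for few-distance sets~\cite{DGS}, the polynomial
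\[
X\mapsto\prod_{j=1}^{4d}\bigl(e-j-\tr(g^tX)\bigr)
\]
vanishes on $\Omega\setminus\{g\}$ but not at $g$. These polynomials are linearly independent, so $|\Omega|\le(e^2+1)^{4d}$.

By Minkowski's theorem, $|G[U]|$ is bounded in terms of $d$. The centralizer of $G[U]$ in $\Gamma$ has index at most $|\Omega|^{|G[U]|}$, which is polynomial in $N$. It preserves $U$, and acts on $U$ through a group of order bounded in terms of $d$. Hence $|G_{(U)}|>q$ for a suitable $N=N(d,L)$. By Lemmas~\ref{lem:inherit} and~\ref{lem:small}, $G_{(U)}$ contains a nontrivial small element. A power of it proves the claim.

Suppose now that the span in the proposition is large enough. By the claim and Lemma~\ref{lem:plus}, we can choose $r=(c+1)L^2$ small elements $g_i$ of prime order with $M(g_i)\perp U_{i-1}^+$, where $U_i:=M(g_1)+\dots+M(g_i)$. This chain is steep. An element of prime order $p$ in a lattice group has rank at least $p-1$, so all the primes are at most $c+1$. One of them occurs $L^2$ times, contradicting Lemma~\ref{lem:torus}.\qed
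\end{proof}

\subsection{The Group Generated by the Large Classes}

\begin{lemma}\label{lem:orth}
Let $g\in G$ have rank at most $2$. Then every large class contains a reflection whose roots are fixed by $g$.
\end{lemma}
\begin{proof}
Take $517$ reflections $s_i$ in the class with orthonormal roots $\gamma_i$. Since $\sum_i\|g\gamma_i-\gamma_i\|^2\le8$, we may assume that $\|g\gamma_i-\gamma_i\|<1/8$ for $i\le5$. From now on $i,j\le5$. We have $\|gs_ig^{-1}-s_i\|<1/4$, so the elements $h_{ij}:=gs_is_jg^{-1}s_js_i\in G$ are close. Let $\mathfrak a$ be the real span of the principal logarithms of the close elements of $G$. It consists of commuting skew-symmetric matrices, and it is invariant under conjugation by $G$.

Suppose first that $\mathfrak a\gamma_i=0$ for some $i$. Then $h_{ij}\gamma_i=\gamma_i$ for each $j\ne i$. This says that $s_is_j$ negates $g^{-1}\gamma_i$, that is, $g^{-1}\gamma_i\in\spn(\gamma_i,\gamma_j)$. Using two values of $j$ we get $g\gamma_i=\pm\gamma_i$, and the sign is positive.

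Suppose next that $\mathfrak a\gamma_i\ne0$ for all $i$. The even products of $s_1,\dots,s_5$ form a subgroup of $G$. Under conjugation by this subgroup, the isotypic components of the skew-symmetric matrices are $\R\,\gamma_i\wedge\gamma_j$, $\gamma_i\wedge Y$ and $Y\wedge Y$, where $Y:=\{\gamma_1,\dots,\gamma_5\}^\perp$. The space $\mathfrak a$ is the sum of its intersections with them. So for each $i$ it contains a nonzero matrix $\gamma_i\wedge z$, whose image is a plane $\Pi_i$ containing $\gamma_i$.

Consider all planes that are images of elements of $\mathfrak a$. By commutativity, any two are equal or orthogonal, and $g$ permutes them. As $g\gamma_i$ is not orthogonal to $\gamma_i$, we have $g\Pi_i=\Pi_i$. At least three of the planes $\Pi_i$ are distinct, and $\rk(g)\le2$. Thus $g$ is the identity on one of them.\qed
\end{proof}

It is tempting to adjoin all large classes to $G$, but that can be too expensive. For the reflection group of type $D_m$, with $m\ge k$, the sign changes of single coordinates form a large class. For a product of many such groups, adjoining these classes gives an unbounded index. This turns out to be the only difficulty.

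\begin{proposition}\label{prop:W}
Let $G$ be $L$-admissible. There is a reflection group $W$, normalized by $G$, with the following properties.
\begin{enumerate}
\item[(i)] The commutator subgroup $[W,W]$ lies in $G$, and $[W:W\cap G]$ is bounded.
\item[(ii)] If $x$ lies in an open chamber of $W$, then $G_x$ has no large class.
\item[(iii)] If $G\le S_n$, then $W$ is a Young subgroup.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $R$ be the union of the large classes. If $s\sim s'\sim s''$ have linearly independent roots, then $M(s)=M(ss')\cap M(ss'')$. As $G$ is finite, so is $R$.

Let $s\in R$ and $t\sim t'$. By Lemma~\ref{lem:orth}, some $s'\sim s$ commutes with $tt'$. Hence
\[
s(tt')s=(ss')(tt')(ss')^{-1}\in G.
\]
So conjugation by $s$ permutes the classes, and it preserves $R$. Therefore $R$ is the set of all reflections of a reflection group $\widehat W$, which $G$ normalizes. Moreover, conjugation by $s$ fixes each large class. Indeed, take $s'\sim s$ with $s'\ne s$. By Lemma~\ref{lem:orth}, the class contains a reflection whose roots are fixed by $ss'$, and this reflection commutes with $s$. Thus every large class is a union of conjugacy classes of $\widehat W$.

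Call a large class \emph{spurious} if it consists exactly of the $m$ single-coordinate sign changes of one irreducible component of $\widehat W$ of type $B_m$. Let $W$ be generated by the large classes that are not spurious, and let $N$ be their number. Then $G$ normalizes $W$. The products $tt'$, with $t\sim t'$ in these classes, generate a normal subgroup of $W$ contained in $G$. Since $sts\sim t$ for $s,t\in R$, the quotient is generated by $N$ commuting elements of order at most two. Hence $[W,W]\le G$ and $[W:W\cap G]\le2^N$.

To bound $N$, choose in each of the $N$ classes two reflections with orthogonal roots, as follows. If the class meets two irreducible components of $\widehat W$, take one reflection from each. Otherwise it lies in one component of rank at least $k$, which has type $A$, $B$ or $D$. As the class is not spurious, it contains the reflections with roots $e_1-e_2$ and $e_3-e_4$, in the standard coordinates of that component. In both cases the plane spanned by the two roots is a flat of $G$, and it contains no root of any other reflection of $\widehat W$.

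An irreducible reflection group has at most two conjugacy classes of reflections. So each component is used by at most two of our pairs, and we can select at least $N/3$ pairs that use disjoint sets of components. Let $U$ be the sum of their planes. The only reflections of $\widehat W$ with roots in $U$ are the selected ones. A large class of $G[U]$ would have its roots in $U$ and would lie in a large class of $G$, so it would have at most two members. Hence $G[U]$ has no large class. It is $L$-admissible by Lemma~\ref{lem:inherit}, and $U$ is spanned by moved spaces of its elements of rank two. Proposition~\ref{prop:span} bounds $\dim U\ge2N/3$, which proves (i).

For (ii), a large class of $G_x$ has its roots orthogonal to $x$ and lies in a large class $C$ of $G$. No root of $W$ is orthogonal to $x$, so $C$ is spurious. Then $x$ is orthogonal to two coordinate vectors $e_1,e_2$ of a component of type $B_m$, and hence to $e_1-e_2$. But $e_1-e_2$ is a root of $W$, a contradiction.

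For (iii), take reflections $s_1,\dots,s_5$ with mutually orthogonal roots in a large class. Each $s_1s_j$, $j\ne1$, is a permutation of order two and rank two, so it is a product of two disjoint transpositions. Hence a root $\gamma$ of $s_1$ has the form $\lambda(e_a-e_b)+\mu(e_{a'}-e_{b'})$. If $\lambda\mu\ne0$, then every $s_1s_j$ moves exactly the four coordinates in the support of $\gamma$. This would put five orthogonal roots in $\R^4$. So $s_1$ is a transposition. Every $s\sim s_1$ is then both a permutation and a reflection, hence a transposition.\qed
\end{proof}

\section{Groups with Boundedly Many Representatives}

We need one more lemma, for groups that do not preserve a lattice.

\begin{lemma}\label{lem:abelian}
Let $A\le\Ort_n(\R)$ be a finite abelian group with a convex $L$-cover. If $A$ acts on each of its real isotypic components through a group of order greater than $q(L)$, then $n$ is bounded.
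\end{lemma}
\begin{proof}
Every flat is a sum of isotypic components, so it is invariant and has even dimension. Thus all chains of flats are steep. For a flat $E\ne\R^n$, apply Lemma~\ref{lem:small} to the restriction of $A$ to $E^\perp$. This gives a larger flat of dimension at most $\dim E+c$. So if $n$ is large, there is a long chain of flats. Keep every $L$-th member, so that consecutive groups $A[E]$ have index at least $2^L>L$.

For each remaining flat $E$, record which of the sets $F_1,\dots,F_l$ are wide on $E^\perp$. There are at most $2^L$ possible records, so some flats $U_0\subsetneq\dots\subsetneq U_L$ have the same record. Then a tile $T$ that is wide on $U_0^\perp$ is wide on every $U_{i-1}^\perp$.

The group $A[U_i]$ acts on $U_{i-1}^\perp$ through a group of order greater than $L$. If the interior of $T\cap U_{i-1}^\perp$ in $U_{i-1}^\perp$ contained a point of $U_i^\perp$, then a generic nearby point would have more than $L$ images in $T$. So convex separation gives the vectors $\gamma_{T,i}$ of Lemma~\ref{lem:cube}, a contradiction.\qed
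\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
For every $L$ there is an $m$ with the following property. Let $G\le\Ort_n(\R)$ be finite, and let $F$ be a symmetry breaking set with $\Lambda_G(F)\le L$. Assume that $F$ is convex or that $G$ is a lattice group. Then there are a reflection group $W$ normalized by $G$ and an abelian subgroup $A\le G$ such that
\begin{enumerate}
\item[(i)] $[W,W]\le G$ and $[W:W\cap G]\le m$;
\item[(ii)] $A$ fixes all roots of $W$, and $\dim M(A)\le m$;
\item[(iii)] $[G:(W\cap G)A]\le m$.
\end{enumerate}
In particular, $G$ is $m$-commensurate with $W\times A$. If $G$ is a lattice group, then $A$ can be taken trivial. If $G\le S_n$, then in addition $W$ can be taken to be a Young subgroup.
\end{theorem}
\begin{proof}
The group $G$ is $L$-admissible. Take $W$ from Proposition~\ref{prop:W}, which gives (i). Let $K$ be the stabilizer of a chamber of $W$ in the finite group $GW$. Then $GW=W\rtimes K$ and $G/(W\cap G)\cong K$. By averaging, $K$ fixes a point $x$ of the open chamber. The group $K_0:=G_x=K\cap G$ has index at most $[W:W\cap G]$ in $K$. It is $L$-admissible and has no large class.

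By Proposition~\ref{prop:span}, the moved spaces of the small elements of $K_0$ span a flat $U$ of bounded dimension, which is $K_0$-invariant. The kernel $N$ of the action of $K_0$ on $U$ is parabolic and has no nontrivial small element. So $|N|\le q$ by Lemma~\ref{lem:small}. If $G$ is a lattice group, then $K_0/N$ is bounded by Minkowski's theorem. Hence $K$ is bounded, and we are done with $A=\{\id\}$.

Now let $F$ be convex. By Jordan's theorem, $K_0$ has a subgroup $K_1$ of bounded index that centralizes $N$ and has abelian image on $U$. All commutators of $K_1$ are central and lie in $N$, so all $q!$-th powers are central. The image of $K_1$ on $U$ is generated by $\dim U$ elements. Therefore the center $A_1$ of $K_1$ has bounded index, and it is generated by boundedly many elements. By Lemma~\ref{lem:inherit}, $A_1$ has a convex $L'$-cover with $L'$ bounded.

Put $q':=q(L')$. Let $E$ be the sum of the isotypic components on which $A_1$ acts through a group of order greater than $q'$. Lemma~\ref{lem:abelian}, applied to the restriction to $E$, bounds $\dim E$. The $q'!$-th powers in $A_1$ form a subgroup $A_2$ of bounded index with $M(A_2)\subseteq E$.

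Finally, $A_2\le K$ permutes the unit simple roots of $W$, which are linearly independent. So it moves at most $2\dim E$ of them. The kernel $A$ of this action satisfies (ii). It has bounded index in $K$, and $[G:(W\cap G)A]=[K:A]$.\qed
\end{proof}

In the next two theorems, all constants implied by $O(1)$ depend only on the class $\mathcal G$, whose members may act in different dimensions.

\begin{theorem}\label{thm:lattice}
For a class $\mathcal G$ of lattice groups the following are equivalent.
\begin{enumerate}
\item[(a)] Every $G\in\mathcal G$ has a symmetry breaking set $F$ with $\Lambda_G(F)=O(1)$.
\item[(b)] Every $G\in\mathcal G$ has a GDD $F$ with $\Lambda_G(F)=O(1)$.
\item[(c)] Every $G\in\mathcal G$ is $O(1)$-commensurate with a reflection group.
\end{enumerate}
For a class of permutation groups, they are also equivalent to each of the following.
\begin{enumerate}
\item[(d)] Every $G\in\mathcal G$ is $O(1)$-commensurate with a Young subgroup.
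\item[(e)] Every $G\in\mathcal G$ satisfies $\Lambda_G(\SSP_G)=O(1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (b) and (e) imply (a), and (d) implies (c). Theorem~\ref{thm:main} shows that (a) implies (c) and (d). Let $G$ be $m$-commensurate with a reflection group $W$ with closed chamber $\mathcal C$, and put $H:=W\cap G$. Each $G$-orbit meets at most $m$ orbits of $W$. The union of the sets $w\mathcal C$, over representatives of the cosets $Hw$ in $W$, is a symmetry breaking set for $G$ with $\Lambda_G\le m^2$. So (c) implies (a).

Now assume (a), and take $W$ and $m$ from Theorem~\ref{thm:main}. Write $GW=W\rtimes K$, where $K$ stabilizes $\mathcal C$ and $|K|\le m$. The quotient $W/H$ is generated by the images of at most $\log_2m$ simple reflections. Let $J$ be the set of their $K$-conjugates, and let $W_J:=\langle J\rangle$. Then $W=HW_J$. The order of $W_J$ is bounded, by Minkowski's theorem applied to $W_J\cap G$.

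By averaging, there is a $K$-fixed point $\alpha\in\mathcal C$ with $W_\alpha=W_J$. We have $G\alpha\subseteq WK\alpha=W\alpha=H\alpha$, so $G\alpha=W\alpha$. Thus $F_\alpha$ is invariant under $W_J$, and it satisfies the inequalities of $\mathcal C$ that belong to simple reflections outside $J$. An element of $W_J$ moves any given point so that it satisfies the other inequalities of $\mathcal C$. Hence $F_\alpha\subseteq W_J\mathcal C$, and $\Lambda_G(F_\alpha)\le m|W_J|$. Some GDD is contained in $F_\alpha$: start the construction with $\alpha$, or start it arbitrarily if $G$ fixes $\alpha$. This proves (b).

For (e), $W$ is the product of the symmetric groups on the blocks of a partition of $\{1,\dots,n\}$. The group $H$ contains all $3$-cycles within blocks. So $\SSP_H$ sorts each block, except that in some blocks it may omit the inequality between the last two entries. The order of $H$ is the product of the orbit sizes in its stabilizer chain, so this omission occurs in exactly $\log_2[W:H]$ blocks. Thus $\SSP_H$ contains at most $m$ points of each $W$-orbit. As $\SSP_G\subseteq\SSP_H$, we get $\Lambda_G(\SSP_G)\le m^2$.\qed
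\end{proof}

\begin{example}
Let $S_r$ act on matrices with $r$ rows and at least two columns by permuting the rows, or on the edge weights of the complete graph on $r$ vertices. For large $r$ these groups contain no $3$-cycle of coordinates. So the Young subgroup $W$ in Theorem~\ref{thm:main} is abelian. But $S_r$ has no abelian subgroup of bounded index. Hence the minimum of $\Lambda_G(F)$ over all symmetry breaking sets tends to infinity with $r$.\hfill$\triangle$
\end{example}

\noindent\textbf{Remark.} Theorem~\ref{thm:main} also applies to the robust weighted frames of~\cite{DLS}. A frame of size $L$ gives an invariant, weakly continuous family of probability measures $\nu_x$, where $\nu_x$ is supported on at most $L$ points of $Gx$. Then $\{x:\nu_x(\{x\})\ge1/L\}$ is a symmetry breaking set with $\Lambda_G\le L$. So permutation groups have robust frames of bounded size only if they are $O(1)$-commensurate with Young subgroups.

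\medskip
For general orthogonal groups, every product $W\times A$ allowed by Theorem~\ref{thm:main} occurs, up to bounded index.

\begin{theorem}\label{thm:general}
For a class $\mathcal G$ of finite orthogonal groups the following are equivalent.
\begin{enumerate}
\item[(a)] Every $G\in\mathcal G$ is $O(1)$-commensurate with a group $G'$ that has a fundamental domain $F$ with $\Lambda_{G'}(F)=O(1)$.
\item[(b)] Every $G\in\mathcal G$ is $O(1)$-commensurate with a group $W\times A$, where $W$ is a reflection group and $A$ is a finite abelian group that fixes the roots of $W$ and has $\dim M(A)=O(1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main}, applied to $G'$, shows that (a) implies (b). Assume (b). The subgroup of squares of $A$ has bounded index. It acts diagonally on a subspace $\mathbb C^d\subseteq M(A)$ and trivially on its orthogonal complement. Let $A'$ be generated by this subgroup and all diagonal matrices of cube roots of unity on $\mathbb C^d$. Then $G':=W\times A'$ is $O(1)$-commensurate with $G$.

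Let $D$ be the Dirichlet domain of $A'$ for $\alpha=(1,\dots,1)\in\mathbb C^d$. Its intersection with a chamber of $W$ is a fundamental domain for $G'$. It suffices to show that $D$ contains at most $2^d$ points of any $A'$-orbit in $\mathbb C^d$.

We use Voronoi's parity argument. The points of an orbit have a common support $S$ and common moduli $r_i$. Their vectors of arguments $\theta\in\R^S$ form a translate of a lattice. The points in $D$ are those that maximize $\sum_{i\in S}r_i\cos\theta_i$. Because of the cube roots of unity, each of them has an argument vector in $[-\pi/3,\pi/3]^S$, where this function is strictly concave. If two such vectors were congruent modulo twice the lattice, their midpoint would give a better point of the orbit. So there are at most $2^{|S|}$ of them.\qed
\end{proof}

\section{Fundamental Domains beyond Generalized Dirichlet Domains}

For lattice groups, Theorem~\ref{thm:lattice} says that GDDs are universal as far as bounded effectiveness is concerned. They are not universal literally.

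In~\cite[Sect.~3]{VVN} it is shown, under a hypothesis called subgroup consistency, that a fundamental domain $F$ is separated from each $gF$ by a hyperplane with normal in $\operatorname{Im}(\id-g)$. The authors ask whether the hypothesis is needed. We answer this question together with Q1.

\begin{theorem}\label{thm:Q1}
Each of the following occurs for a subgroup of $\Ort_4(\R)$ and for a subgroup of $S_8$.
\begin{enumerate}
\item[(i)] There is a fundamental domain that is not a GDD.
\item[(ii)] There are a fundamental domain $F$ and a group element $g$ such that $F\cap gF$ spans a hyperplane whose normal is not in $\operatorname{Im}(\id-g)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Identify $\R^4$ with the quaternions $x=x_0+x_1\mathbf i+x_2\mathbf j+x_3\mathbf k$. Let $Q=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$ act by left multiplication, and put
\[
T:=\{x:x_1\ge0,\ x_2\ge0,\ x_3\ge0\}.
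\]
The group $Q$ permutes the $16$ sign vectors freely and preserves the parity of the number of minus signs. So it acts simply transitively on the eight orthants of each parity. The cone $T$ is the union of one orthant of each parity. Hence it is a fundamental domain for $Q$.

For any group, $x$ and $-x$ both lie in $F_\alpha$ exactly when $\alpha^tgx$ is independent of $g$. So the lineality space of $F_\alpha$ is invariant, and it is the whole space only if the group fixes $\alpha$. The cone $T$ contains the line $\R\cdot1$, whose images under $Q$ span $\R^4$. Thus $T\subseteq F_\alpha$ forces $\alpha$ to be fixed by $Q$, and $T$ is not a GDD.

For (ii), let $\sigma$ be the automorphism $\mathbf i\mapsto\mathbf j\mapsto\mathbf k\mapsto\mathbf i$. It normalizes $Q$ and preserves $T$. So $F:=\{x\in T:x_3\ge x_1,\ x_3\ge x_2\}$ is a fundamental domain for the group $\langle Q,\sigma\rangle$ of order $24$. The element $g:x\mapsto\mathbf i\,\sigma^2(x)$ is given by
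\[
g(x_0,x_1,x_2,x_3)=(-x_2,x_0,-x_1,x_3).
\]
Therefore
\[
F\cap gF=\{y:y_2=0,\ 0\le y_1\le y_3,\ 0\le-y_0\le y_3\}.
\]
This set spans the hyperplane with normal $\mathbf j$. But $g$ fixes $1+\mathbf i-\mathbf j$, so $\mathbf j\notin\fix(g)^\perp=\operatorname{Im}(\id-g)$.

Both groups permute the eight elements of $Q$ faithfully. The map $\phi:\R^Q\to\R^4$, $y\mapsto\sum_{a\in Q}y_a\,a$, is equivariant and onto. So $\phi^{-1}(T)$ and $\phi^{-1}(F)$ are fundamental domains for the corresponding permutation groups. The images under $Q$ of the lineality space of $\phi^{-1}(T)$ span $\R^Q$, which gives (i). For (ii), the normal is $e_{\mathbf j}-e_{-\mathbf j}$, and it is not orthogonal to the fixed vector $e_1+e_{\mathbf i}+e_{-\mathbf j}$ of $g$.\qed
\end{proof}

\section{Future Work}

Three questions remain open.

\medskip
\noindent\textbf{Problem 1:} How fast must $m$ grow with $L$ in Theorem~\ref{thm:main}?
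\medskip

Our proof iterates Lemma~\ref{lem:plus} and gives a very large bound. For permutation groups, a good bound would compare the Schreier-Sims inequalities quantitatively with the best possible constraints.

\medskip
\noindent\textbf{Problem 2:} Among the groups in Theorem~\ref{thm:general} that do not preserve a lattice, which have a fundamental domain of bounded effectiveness themselves, without a change of bounded index?
\medskip

For these groups we also do not know whether convexity can be dropped from Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Problem 3:} Is every exact fundamental domain, that is, one whose facets all have the form $F\cap gF$, a GDD?
\medskip

The domain $T$ in Theorem~\ref{thm:Q1} is not exact. This version of Q1 is an analogue for finite groups of Voronoi's conjecture on parallelohedra.

\end{document}
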